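# A sharp crossover theorem for Ornstein–Zernike equations, and percolation above six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Slade proved that the solution of an Ornstein–Zernike equation on $\mathbb Z^d$ is asymptotic, uniformly in the mass $m$, to a drifted Brownian Green function times an exponential. Their relative error is $O(|x|^{-\epsilon})$ for a small unspecified $\epsilon$, and for $d\le2$ they need $m|x|$ bounded below. We prove a non-asymptotic version for all $d\ge1$ and all $x\ne0$ which assumes only second moments. For rapidly decaying kernels the relative error is $O(|x|^{-2}+m|x|^{-1})$, and both terms are attained. We also extend the crossover for percolation from nearest-neighbour models with $d\ge15$ to $d\ge11$, and to sufficiently spread-out models in every dimension $d>6$. The latter answers a question of Liu and Slade.

## 1. Introduction

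### 1.1 Setting

Write $\langle y\rangle=1+|y|$, $\hat x=x/|x|$, $f^{(\mu)}(y)=f(y)e^{\mu\cdot y}$ and $\hat f(k)=\sum_yf(y)e^{-ik\cdot y}$. The letters $r,R$ always range over $\{1,2,4,\dots\}$.

**Hypothesis (H).** The functions $S:\mathbb Z^d\to[0,\infty)$ and $J,h:\mathbb Z^d\to\mathbb R$ are even, and $S=h+J*S$. The set $\Omega=\{\mu\in\mathbb R^d:\sum_yS^{(\mu)}(y)<\infty\}$ is open and bounded and contains $0$. For all $\mu\in\overline\Omega$ and $k\in[-\pi,\pi]^d$,
$$\sum_y\big(\langle y\rangle^2|J^{(\mu)}(y)|+|h^{(\mu)}(y)|\big)\le M,\qquad \operatorname{Re}[\hat J^{(\mu)}(0)-\hat J^{(\mu)}(k)]\ge\frac{|k|^2}M,\qquad \hat h^{(\mu)}(0)>0.\tag{1}$$

The mass is $m=\sup\{t:te_1\in\Omega\}$. The decay rate is $\sigma(x)=\max_{\mu\in\overline\Omega}\mu\cdot x$, written $m_S|x|_S$ in [LS]. For $x\neq0$ the maximiser $\mu_x$ is unique (Lemma 4). Put
$$\eta(\mu)=\sum_yyJ^{(\mu)}(y),\qquad\Lambda(\mu)=\sum_yyy^{\mathsf T}J^{(\mu)}(y).$$
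The Green function of Brownian motion with drift $\eta$, covariance $\Lambda$ and killing rate $\lambda$ is
$$\mathbb C_\lambda(x;\eta,\Lambda)=\int_0^\infty\frac{e^{-\lambda t}}{(2\pi t)^{d/2}\sqrt{\det\Lambda}}\exp\Big(-\frac{(x-t\eta)\cdot\Lambda^{-1}(x-t\eta)}{2t}\Big)\,dt.$$
Let $\mathbb C(x)=\mathbb C_0(x;\eta(\mu_x),\Lambda(\mu_x))$, and define the error $\mathcal E(x)$ by
$$S(x)=\mathbb C(x)\,e^{-\sigma(x)}\big[\hat h^{(\mu_x)}(0)+\mathcal E(x)\big].$$

### 1.2 Previous results

The Crossover Theorem of Liu and Slade [LS, Theorem 1.6] assumes (H) and full lattice symmetry. It also assumes, for some $\zeta>0$ and all $\mu\in\overline\Omega$, that
$$\begin{gathered}\||y|^{2+\zeta}J^{(\mu)}\|_1,\quad\||y|^\zeta h^{(\mu)}\|_1,\quad\||y|^2h^{(\mu)}\|_{p_d\wedge2}\ \le M,\\ \||y|^{d-1}J^{(\mu)}\|_{(d/3)\wedge2},\quad\||y|^{d-1}h^{(\mu)}\|_2\ \le M\quad\text{if }d\ge4.\end{gathered}\tag{LS}$$
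Here $p_1=2$, and $p_d=d/(d-2+\zeta\wedge2)$ for $d\ge2$. The conclusion is $\mathcal E(x)=O(|x|^{-\epsilon})$ for some $\epsilon>0$, uniformly in $m$. The exponent produced by their proof is below $1/20$. For $d\le2$ the result requires $m|x|\ge s_0>0$.

They verify these hypotheses for random walks, for self-avoiding walk with $d\ge5$, and for nearest-neighbour percolation with $d\ge15$. They ask about spread-out percolation with $d>6$, noting that their diagrams converge only for $d>8$. They also remark that it is unclear how to extend Hara's approach, which assumes pointwise decay of the kernel, to noncentred kernels.

Earlier exact asymptotics concern a fixed drift or mass [NS, CI], zero mass [U, HHS, H08, LS2], or simple random walk [MS].

For high-dimensional percolation, [HMS, PS] give near-critical bounds with an unspecified constant in the exponent. After [LS], Blanc-Renaudie [BR, Theorem 1.7 and the remark following it] approximated $\tau_p(x)$ by a massive Green function for $d>6$, assuming only the critical two-point asymptotics. His error is additive, $o(|x|^{2-d-\epsilon})$ with $\epsilon<1/8$. It therefore does not give asymptotics once $m|x|\gg\log|x|$.

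### 1.3 New results

Let $T(u)=u^2/(1+mu)$, which is the order of the time the drifted motion needs to travel distance $u$. Define
$$\theta(R)=\sup_{\mu\in\overline\Omega}\sum_{|y|\ge R}\big(|y|^2|J^{(\mu)}(y)|+|h^{(\mu)}(y)|\big),\qquad \varepsilon(x)=\sum_{R\le|x|}\frac{T(R)}{T(|x|)}\theta(R)+\mathbf 1_{d=1}\sum_{R>|x|}\theta(R).$$
Fix $s=2d+4$. The effect of a single long step is measured by
$$\mathcal M_rf=\sup_{z\in\mathbb R^d}r^{-d}\sum_{|y-z|\le r}\Big(1\wedge\frac{|y|}{|x|}\Big)^s|f(y)|,\qquad \Delta(x)=\sum_{r\le1\vee\sqrt{T(|x|)}}\big(r^4\mathcal M_rJ^{(\mu_x)}+r^2\mathcal M_rh^{(\mu_x)}\big).$$

**Theorem 1.** Let $d\ge1$ and assume (H). There is $C=C(d,M)$ such that for every $x\in\mathbb Z^d\setminus\{0\}$,
$$|\mathcal E(x)|\le C\Big(\varepsilon(x)+\frac{\Delta(x)}{\mathbb C(x)}\Big).$$

If $\theta(R)=O(R^{-\zeta})$, summing geometric series gives $\varepsilon=O(\varepsilon_\zeta)$, where
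$$\varepsilon_\zeta(x)=\begin{cases}|x|^{-\zeta}&0<\zeta<1,\\ |x|^{-1}\log(2+m|x|)&\zeta=1,\\ |x|^{-\zeta}+m^{\zeta-1}|x|^{-1}&1<\zeta<2,\\ (|x|^{-2}+m|x|^{-1})\log(2+|x|\wedge m^{-1})&\zeta=2,\\ |x|^{-2}+m|x|^{-1}&\zeta>2.\end{cases}$$

**Corollary 2.** Assume (H). The following bounds are uniform in $m$, with no restriction on $m|x|$.

(a) If (LS) holds, where without loss of generality $\zeta<1$, then
$$|\mathcal E(x)|\le C(d,M,\zeta)\times\begin{cases}|x|^{-\zeta}&d\le3,\\ |x|^{-\zeta}\log\langle x\rangle&d=4,\\ |x|^{-\zeta/(d-3)}&d=5,6,\\ |x|^{-1/2}&d=7,\\ |x|^{-1}\log\langle x\rangle&d=8,\\ |x|^{-1}&d\ge9.\end{cases}$$

(b) If $\langle y\rangle^2|J^{(\mu)}(y)|+|h^{(\mu)}(y)|\le M\langle y\rangle^{-d-\zeta}$ for all $\mu\in\overline\Omega$, then $|\mathcal E|\le C(d,M,\zeta)\,\varepsilon_\zeta$. This holds for every $d\ge1$ and $\zeta>0$.

(c) Let $\phi(y)$ be $|y|^2$ for $d=2,3$, $|y|^2\log\langle y\rangle$ for $d=4$, and $|y|^{d-2}$ for $d\ge5$. Suppose
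$$\sup_{\mu\in\overline\Omega}\sum_{|y|\ge R}\phi(y)\big(|J^{(\mu)}(y)|+|h^{(\mu)}(y)|\big)\to0\qquad(R\to\infty).$$
Then $\mathcal E(x)\to0$, at a rate depending only on $d$, $M$ and the rate of this convergence.

(d) For nearest-neighbour self-avoiding walk with $d\ge5$, $\mathcal E=O(\varepsilon_{d-4})$ uniformly for $z<z_c$ near $z_c$.

For $d\ge3$, the moments in (c) are those of Uchiyama's theorem for centred random walks [U]. Section 6 shows that the powers $|x|^{-\zeta}$, $|x|^{-2}$ and $m|x|^{-1}$ in (b) are attained, and that (a) is optimal for $d\ge9$. We do not claim optimality of the other entries.

Now consider percolation in which $\{x,y\}$ is open with probability $pD(x-y)$. Here $D$ is uniform either on the nearest neighbours of $0$ or on $\{0<\|y\|_\infty\le L\}$. Let $\tau_p(x)=\mathbb P_p(0\leftrightarrow x)$, and let $J_p,h_p$ be given by the lace expansion (Section 5).

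**Theorem 3.** Consider the nearest-neighbour model with $d\ge11$, or the spread-out model with $d>6$ and $L\ge L_0(d)$. There is $\delta>0$ such that (H) and (LS) hold for $S=\tau_p$, uniformly in $p\in[p_c-\delta,p_c)$. Uniformly in these $p$ and in $x\ne0$,
$$\tau_p(x)=\hat h_p^{(\mu_x)}(0)\,\mathbb C(x)\,e^{-\sigma(x)}\,[1+O(e_d(x))],$$
where $e_7=|x|^{-1}$, $e_8=\varepsilon_2$, and $e_d=|x|^{-2}+m|x|^{-1}$ for $d\ge9$.

### 1.4 Methods and credit

The optimal tilt and the Brownian comparison come from [LS]. Dyadic splitting of Green function integrals goes back to Babillot (see [Ba]). We combine it with the localisation proof of Wiener's lemma, in the spirit of Banach-algebra renewal theory [CNW].

Theorem 3 uses two known ideas: lace diagrams contain two disjoint paths [HHS, H08], and one can bootstrap in the tilt [H90, LS]. We put half of the tilt on each path. We then run the diagrammatic estimate in a slowly varying weight, so that nothing beyond the critical triangle bound is needed.

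In Sections 2–4, implied constants depend only on $d$ and $M$ (and on $\zeta$ in the proof of Corollary 2). Given $x$, write $y_\parallel=y\cdot\hat x$ and $y_\perp=y-y_\parallel\hat x$.

## 2. Geometry of $\Omega$

Let $j(\mu)=\hat J^{(\mu)}(0)$ and $\chi(\mu)=\sum_yS^{(\mu)}(y)$. Parts (a) and (c) below are in [LS] under stronger hypotheses.

**Lemma 4.** Assume (H).

(a) We have $j<1$ on $\Omega$, $j=1$ on $\partial\Omega$, and $1-j(0)\asymp m^2$. On $\partial\Omega$, $|\mu|\asymp|\eta(\mu)|\asymp m\lesssim1$.

(b) For $\mu\in\partial\Omega$, the open ball $U_\mu=\{\mu':\eta(\mu)\cdot(\mu'-\mu)+\frac M2|\mu'-\mu|^2<0\}$ lies in $\Omega$.

(c) For $x\ne0$, the maximiser $\mu_x$ is unique, and $\eta(\mu_x)$ is a positive multiple of $x$.

(d) With $a(y)=|y|^2|J(y)|+|h(y)|$,
$$\sum_{R\le|y|<2R}|y_\perp|^2a(y)e^{\mu_x\cdot y}\lesssim T(R)\theta(R).$$

*Proof.* The set $\Omega$ is convex. By (1), $2/M\le\Lambda(\mu)\le M$ as quadratic forms. By dominated convergence, $j$ is $C^2$ along segments of $\overline\Omega$. Hence
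$$\tfrac1M|\mu'-\mu|^2\le j(\mu')-j(\mu)-\eta(\mu)\cdot(\mu'-\mu)\le\tfrac M2|\mu'-\mu|^2\qquad(\mu,\mu'\in\overline\Omega).\tag2$$
Evenness gives $\eta(0)=0$, so $\eta(\mu)=\int_0^1\Lambda(t\mu)\mu\,dt$. Thus $|\eta(\mu)|\asymp|\mu|$ and $\eta(\mu)\cdot\mu\asymp|\mu|^2$.

(a) On $\Omega$ we have $\chi(\mu)(1-j(\mu))=\hat h^{(\mu)}(0)\in(0,M]$, so $j<1$. If $\mu\in\partial\Omega$, then $\chi(t\mu)=\sum_y S(y)\cosh(t\mu\cdot y)\uparrow\infty$ as $t\uparrow1$, so $j(\mu)=1$. By (2), $|\mu|^2\asymp1-j(0)\lesssim 1$ at every boundary point, including $me_1$.

(b) By (2) and (a), $U_\mu$ does not meet $\partial\Omega$. It is connected and contains $t\mu\in\Omega$ for $t$ just below $1$.

(c) A maximiser $\mu$ lies on $\partial\Omega$ and is also a maximiser over $\overline{U_\mu}$. So $\eta(\mu)$ is a positive multiple of $x$. By (2), $\eta(\mu)\cdot(\mu'-\mu)<0$ for every other $\mu'\in\overline\Omega$.

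(d) Let $v=|\eta(\mu_x)|$. If $vR<M$, then $|y|^2\lesssim T(R)$ and the claim is immediate. Otherwise put $\beta^2=v/(MR)\asymp1/T(R)$. For a unit vector $e\perp x$, the points $\mu_\pm=\mu_x-\hat x/R\pm\beta e$ lie in $\overline{U_{\mu_x}}\subset\overline\Omega$. For $|y|<2R$,
$$\beta^2(e\cdot y)^2\exp(\mu_x\cdot y)\lesssim \exp(\mu_+\cdot y)+\exp(\mu_-\cdot y).$$
Multiply by $a(y)$, and sum over $y$ and over an orthonormal basis of $x^\perp$. ∎

## 3. A Gaussian lemma with drift and killing

Let $Q,g:\mathbb Z^d\to\mathbb R$ satisfy the first two bounds of (1), in place of $J^{(\mu)},h^{(\mu)}$. Let $\eta,\Lambda$ be the first and second moments of $Q$, and let $g_0=\hat g(0)$. Fix $x\in\mathbb Z^d\setminus\{0\}$, $\lambda\in(0,M]$ and $v\in[0,M]$ with
$$|\eta-v\hat x|^2\le M\lambda.\tag3$$
Define
$$F(k)=\lambda+\hat Q(0)-\hat Q(k),\qquad G(x)=\int_{[-\pi,\pi]^d}\frac{\hat g(k)}{F(k)}e^{ik\cdot x}\frac{dk}{(2\pi)^d}.$$

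In this section $T(u)=u^2/(1+vu)$. Put $L_r=r(1+vr)$ and $V_r=r^{d-1}L_r$. Let $\ell$ be the least $r$ with $L_r\ge|x|$, and let
$$\omega(r)=\sum_y\big(|y|^2|Q(y)|+|g(y)|\big)\Big(1\wedge\frac{|y_\perp|^2+T(|y|)}{r^2}\Big).$$
We have $r^2\le T(L_r)\le2r^2$, $L_\ell\asymp|x|$ and $\ell^2\asymp T(|x|)$. The function $\omega$ is bounded and nonincreasing, and $r^2\omega(r)$ is nondecreasing. Also $\omega(1)\gtrsim\operatorname{tr}\Lambda\gtrsim1$.

**Proposition 5.** With $\alpha=1/2$,
$$|G(x)-g_0\mathbb C_\lambda(x;\eta,\Lambda)|\lesssim\sum_{r\ge\ell}\frac{r^2}{V_r}\omega(r)^\alpha+\sum_{r\le\ell}\big(r^4\mathcal M_rQ+r^2\mathcal M_rg\big).\tag4$$
The same bound holds with $\alpha=1$ if $\eta$ is a multiple of $x$ and both $f=Q$ and $f=g$ satisfy
$$|f(y)-f(-y)|\le Mv|y|\,(|f(y)|+|f(-y)|)\qquad(y\in\mathbb Z^d).\tag5$$

*Proof.* **Step 1: decomposition.** The Fourier transform of $\mathbb C_\lambda$ is $1/F_0$, where $F_0(k)=\lambda+i\eta\cdot k+\frac12k\cdot\Lambda k$. On $[-5,5]^d$ we have $\operatorname{Re}F\gtrsim\lambda+|k|^2$. By (3), $|\operatorname{Im}F-vk_\parallel|\lesssim\lambda+|k|^2$. Therefore
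$$|F(k)|\gtrsim\lambda+|k|^2+v|k_\parallel|\qquad(k\in[-5,5]^d).\tag6$$
The same bound holds for $F_0$ on all of $\mathbb R^d$.

Let $N(k)=(k\cdot\Lambda k)^2+(vk_\parallel)^2$. Choose $c>0$ so that $N\le2c$ implies $|k|\le1$. Fix a smooth function $\varphi$ equal to $1$ on $(-\infty,c]$ and to $0$ on $[2c,\infty)$. Put
$$\varphi_r=\varphi(r^4N),\qquad\psi_r=\varphi_r-\varphi_{2r}.$$
On the support of $\psi_r$ we have $|k|^2+v|k_\parallel|\asymp r^{-2}$.

Fix a smooth $\kappa$ supported in $[-5,5]^d$ whose $2\pi\mathbb Z^d$-translates sum to $1$. Then $\kappa=1$ on $[-1,1]^d$. Write $u^\vee(z)=(2\pi)^{-d}\int_{\mathbb R^d}u(k)e^{ik\cdot z}dk$. Since $\lambda>0$, bounded convergence gives
$$G(x)-g_0\mathbb C_\lambda(x)=\sum_rE_r+\Big(\frac{(\kappa-\varphi_1)\hat g}F\Big)^\vee(x)-g_0\Big(\frac{1-\varphi_1}{F_0}\Big)^\vee(x),\tag7$$
where $E_r=\big(\psi_r(\hat g/F-g_0/F_0)\big)^\vee(x)$.

The last transform in (7) is taken in the sense of distributions. It equals $\mathbb C_\lambda-(\varphi_1/F_0)^\vee$, which is continuous away from $0$. The derivatives of order $s$ of $(1-\varphi_1)/F_0$ are $O(\langle k\rangle^{-2-s})$, hence integrable. So this term is $O(|x|^{-s})$.

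**Step 2: rescaling.** Fix $r$, and write $\omega=\omega(r)$, $X=|x|/L_r$ and $a=(\lambda+r^{-2})^{-1}\le r^2$. Use the variables
$$\xi=L_rk_\parallel\hat x+rk_\perp,\qquad z_y=\frac{y_\parallel}{L_r}\hat x+\frac{y_\perp}r .$$
Then $k\cdot y=\xi\cdot z_y$, $d\xi=V_r\,dk$ and $z_x=X\hat x$. Since $T$ is increasing, $T(u)/u^2$ is nonincreasing and $T(L_r)\ge r^2$,
$$r|z_y|\le|y|,\qquad1\wedge|z_y|^2\le1\wedge\frac{|y_\perp|^2+T(|y|)}{r^2}.\tag8$$
Call $y$ *near* if $|z_y|\le1$, and *far* otherwise.

We regard all functions as functions of $\xi$, and distinguish three kinds.

- A *regular* function is smooth, and each of its derivatives (including order zero) is $O(1)$ on each fixed ball.
- A *bump* is a regular function supported in $\{|\xi|\lesssim1\}$.
- A *tail* is a sum $\sum_{y\text{ far}}c_ye^{-i\xi\cdot z_y}$ with $|c_y|\le r^2|Q(y)|+|g(y)|$. By (8), $\sum|c_y|\le\omega$.

Put $f=aF$ and $f_0=aF_0$. The function $f_0$ is regular, because $a\lambda$, $a/r^2$, $av/L_r$ and, by (3), $a|\eta-v\hat x|/r$ are bounded. The function $\psi_r$ is a bump. On its support, $|f|,|f_0|\gtrsim1$ by (6).

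Define the odd polynomials
$$P_3=-\frac{ia}6\sum_{y\text{ near}}Q(y)(\xi\cdot z_y)^3,\qquad P_1=-i\sum_{y\text{ near}}g(y)\,\xi\cdot z_y .$$
By (8) and Cauchy–Schwarz, their coefficients are $O(\sqrt\omega)$. Define $q,q'$ by
$$f=f_0+P_3+q,\qquad\hat g=g_0+P_1+q'.$$
With $t_y=\xi\cdot z_y$, we have
$$q=a\sum_{\rm near}Q(y)\big(1-e^{-it_y}-it_y-\tfrac12t_y^2+\tfrac i6t_y^3\big)+a\sum_{\rm far}Q(y)\big(1-it_y-\tfrac12t_y^2\big)-a\sum_{\rm far}Q(y)e^{-it_y},$$
$$q'=\sum_{\rm near}g(y)(e^{-it_y}-1+it_y)-\sum_{\rm far}g(y)+\sum_{\rm far}g(y)e^{-it_y}.$$
By Taylor's theorem and (8), each of $q,q'$ is $\omega$ times a regular function, plus a tail.

**Step 3: division by $f$.** Let $w(z)=(1\wedge|z_\parallel|/X)^s$. With inverse transforms now taken in $\xi$, put
$$\|u\|=\|u^\vee\|_{L^1},\qquad[u]=\sup_zw(z)|u^\vee(z)|.$$
Then $|u^\vee(z_x)|\le[u]$ and $\sup|u|\le\|u\|$, and $\|\cdot\|$ is submultiplicative. Since $w(z_1+\dots+z_n)\le n^s\sum_i w(z_i)$,
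$$[u_1\cdots u_n]\le n^s\sum_i[u_i]\prod_{l\ne i}\|u_l\|.\tag9$$

Let $\mathsf j=V_r(r^2\mathcal M_rQ+\mathcal M_rg)$. For a bump $b$ and a tail $H$,
$$\|b\|\lesssim1,\qquad[b]\lesssim X^{-s},\qquad\|bH\|\lesssim\omega,\qquad[bH]\lesssim\omega X^{-s}+\mathsf j.\tag{10}$$
The first three bounds follow from the rapid decay of $b^\vee$. For the last, use $(bH)^\vee(z)=\sum_y c_yb^\vee(z-z_y)$ and $w(z)\lesssim X^{-s}|z-z_y|^s+w(z_y)$. Splitting the sum over $y$ according to the unit cube containing $z_y$ gives
$$[bH]\lesssim\omega X^{-s}+\sup_z\sum_{y:|z_y-z|\le1}|c_y|w(z_y).$$
Now $w(z_y)\le(1\wedge|y|/|x|)^s$, and the set $\{y:|z_y-z|\le1\}$ is covered by $O(V_r/r^d)$ balls of radius $r$. This proves (10).

*Claim.* If $Z$ is supported in a set on which $|\xi|\lesssim1$ and $|f|\gtrsim1$, then
$$\|Z/f\|\lesssim\|Z\|,\qquad[Z/f]\lesssim[Z]+\|Z\|(X^{-s}+\mathsf j).\tag{11}$$

To prove this, fix a smooth compactly supported $\beta$ equal to $1$ on the unit ball. For $\xi_0\in\operatorname{supp}Z$ and $0<\delta\le1$, let
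$$u(\xi)=\beta\Big(\frac{\xi-\xi_0}\delta\Big)\Big(1-\frac{f(\xi)}{f(\xi_0)}\Big).$$
The norm $\|\cdot\|$ is invariant under translations and dilations of $\xi$. So the regular part of $f$ contributes $O(\delta)$ to $\|u\|$. The tail of $f$ contributes at most a constant times
$$\sum_{\rm far}r^2|Q(y)|\,\|\beta^\vee(\cdot-\delta z_y)-\beta^\vee\|_{L^1}\lesssim\delta\sum_{\rm far}r^2|z_y||Q(y)|\lesssim\delta .$$
Fix $\delta$ as a constant so small that $\|u\|\le\frac12$ for every such $\xi_0$. By (10), $[u]\lesssim X^{-s}+\mathsf j$.

Using a partition of unity, write $Z$ as a sum of $O(1)$ terms $bZ$, where each $b$ is a bump supported within distance $\delta$ of some $\xi_0\in\operatorname{supp}Z$. For each term,
$$bZ/f=f(\xi_0)^{-1}\sum_{n\ge0}bZu^n .$$
Apply (9) and sum the series. This proves (11).

**Step 4: one dyadic piece.** Let $U=P_1/f_0-g_0P_3/f_0^2$. Multiplying out shows that
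$$\psi_r\Big(\frac{\hat g}f-\frac{g_0}{f_0}\Big)=\psi_rU+\frac Zf,\qquad Z=\psi_r\Big(q'-\frac{g_0q}{f_0}-(P_3+q)U\Big).$$
Thus $E_r=aV_r^{-1}(\psi_rU+Z/f)^\vee(z_x)$.

By Step 2 and (10), $\|Z\|\lesssim\omega$ and $[Z]\lesssim\omega X^{-s}+\mathsf j$. By (11), the same bounds hold for $Z/f$. Since its support is bounded,
$$|(Z/f)^\vee(z_x)|\lesssim\min(\omega,\ \omega X^{-s}+\mathsf j).$$
The function $\psi_rU$ is $\sqrt\omega$ times a bump. For $r<\ell$ we have $X>L_{\ell/2}/L_r\ge\ell/(2r)$. Hence, with $\alpha=1/2$,
$$|E_r|\lesssim\begin{cases}r^2V_r^{-1}\omega(r)^\alpha&(r\ge\ell),\\ r^2V_r^{-1}\omega(r)^\alpha(r/\ell)^s+r^4\mathcal M_rQ+r^2\mathcal M_rg&(r<\ell).\end{cases}\tag{12}$$

**Step 5: cancellation of the odd terms.** Suppose that $\eta$ is a multiple of $x$ and that (5) holds. Let
$$\mathbf n=\frac{\Lambda^{-1}\hat x}{\hat x\cdot\Lambda^{-1}\hat x},\qquad k^*=-k+2k_\parallel\mathbf n.$$
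The linear involution $k\mapsto k^*$ preserves Lebesgue measure, $k\cdot x$ and $k\cdot\Lambda k$. It therefore preserves $F_0$ and $\psi_r$. So in $(\psi_rU)^\vee(z_x)$ we may replace each $P_i(k)$ by $\frac12(P_i(k)+P_i(k^*))$.

Let $A=k\cdot y$ and $B=k^*\cdot y$. As linear forms in $\xi$, both have coefficients $O(|y|/r)$, while $A+B$ has coefficients $O(|y|/L_r)$. Also $A^3+B^3=(A+B)(A^2-AB+B^2)$.

The set of near points is symmetric, so only the odd parts of $Q$ and $g$ enter $P_3$ and $P_1$. By (5), the coefficients of the symmetrised polynomials are therefore at most a constant times
$$\sum_{\rm near}\big(|y|^2|Q(y)|+|g(y)|\big)\frac{|y|}{L_r}(1\wedge v|y|).$$
For near $y$ we have $|y|\le L_r$, and the factor $\frac{|y|}{L_r}(1\wedge v|y|)$ is at most $1\wedge(2T(|y|)/r^2)$. So these coefficients are $O(\omega)$. The symmetrised $\psi_rU$ is then $\omega$ times a bump, and (12) holds with $\alpha=1$.

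**Step 6: summation.** For $r<\ell$ we have $r^2\omega(r)^\alpha\le\ell^2\omega(\ell)^\alpha$ and $V_\ell/V_r\le(\ell/r)^{d+1}$. Since $s>d+1$, (12) shows that $\sum_r|E_r|$ is bounded by a constant times the right side of (4).

For the middle term of (7), apply (10) and (11) with $r=1$ and $Z=(\kappa-\varphi_1)\hat g$. This bounds it by $O(|x|^{-s}+\mathcal M_1Q+\mathcal M_1g)$. Finally, $|x|^{-s}\lesssim V_\ell^{-1}\lesssim\ell^2V_\ell^{-1}\omega(\ell)^\alpha$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $\mu=\mu_x$ and $v=|\eta(\mu)|\asymp m$. Define $\omega$ using $Q=J^{(\mu)}$ and $g=h^{(\mu)}$. The two versions of $T$ are comparable, and $\mathcal M_{2r}\lesssim\mathcal M_r$. So the last sum in (4) is $O(\Delta(x))$. We first show that
$$|\mathcal E(x)|\,\mathbb C(x)\lesssim\sum_{r\ge\ell}\frac{r^2}{V_r}\omega(r)+\Delta(x).\tag{13}$$

For $0\le t<1$, Fourier inversion identifies $S^{(t\mu)}(x)$ with $G(x)$ for the data $J^{(t\mu)}$, $h^{(t\mu)}$ and $\lambda_t=1-j(t\mu)$. Convexity of $j$ gives $\lambda_t\ge(1-t)(1-j(0))\gtrsim(1-t)m^2$. Also $|\eta(t\mu)-v\hat x|\lesssim(1-t)m$. So (3) holds after enlarging $M$. Condition (5) holds for $0\le t\le1$, because $J,h$ are even and $|\tanh(t\mu\cdot y)|\lesssim v|y|$.

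Suppose $d\ge2$. Then $(|k|^2+v|k_\parallel|)^{-1}$ is locally integrable. By (6) and dominated convergence as $t\uparrow1$,
$$S^{(\mu)}(x)=\int_{[-\pi,\pi]^d}\frac{\hat g(k)e^{ik\cdot x}}{\hat Q(0)-\hat Q(k)}\frac{dk}{(2\pi)^d}.$$
Apply Proposition 5 to $Q,g$ with $\alpha=1$, and let $\lambda\downarrow0$ using the same domination. This gives (13).

Suppose $d=1$. Then $\eta(t\mu)$ is automatically a multiple of $x$, so Proposition 5 applies with $\alpha=1$ for each $t<1$. For even $f$ we have $|f^{(t\mu)}(y)|\le|f^{(\mu)}(y)|+|f^{(\mu)}(-y)|$. So the right side of (4) is at most twice its value at $t=1$. Let $t\uparrow1$. The Brownian term converges because the limiting drift is nonzero, and (13) follows.

Next, split the sum defining $\omega(r)$ into dyadic shells. Use Lemma 4(d) for the shells with $R\le L_r$. The rest of the sum is at most $\theta(R)$ for the largest such $R$, and for that $R$ we have $T(R)\asymp r^2$. Hence
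$$\omega(r)\lesssim r^{-2}\sum_{R\le L_r}T(R)\theta(R).\tag{14}$$
In particular, $\omega(\ell)\lesssim\varepsilon(x)$.

Let $u=x\cdot\Lambda^{-1}\eta\asymp v|x|$, with $\eta,\Lambda$ evaluated at $\mu$. The standard Bessel formula [LS, Lemma A.1] reads
$$\mathbb C(x)=\frac{2}{(2\pi)^{d/2}\sqrt{\det\Lambda}}\Big(\frac v{|x|}\Big)^{d/2-1}e^uK_{d/2-1}(u).$$
It gives $\mathbb C\asymp\ell^{3-d}/|x|$ for $d\ge3$, $\mathbb C\asymp\log(1+u^{-1/2})$ for $d=2$, and $\mathbb C=1/v$ for $d=1$.

For $d\ge2$, it follows that $\sum_{r\ge\ell}r^2/V_r\asymp\mathbb C(x)$; when $d=2$, use $v\ell\asymp u\wedge\sqrt u$. Since $\omega$ is nonincreasing, the sum in (13) is $O(\varepsilon\,\mathbb C)$.

For $d=1$, we have $r^2/V_r\le1/v$, and (14) gives
$$\sum_{r\ge\ell}\omega(r)\lesssim\sum_R\frac{T(R)\theta(R)}{\ell^2\vee T(R)}\lesssim\varepsilon(x).\qquad∎$$

*Proof of Corollary 2.* We use the bounds
$$\ell\lesssim|x|,\qquad\mathbb C(x)\gtrsim\ell^{3-d}/|x|\ \ (d\ge1),\qquad\mathbb C(x)\gtrsim|x|^{2-d}\ \ (d\ge3).$$
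We also use Hölder's inequality, in the form
$$\mathcal M_rf\lesssim|x|^{-a}r^{-d/p}\,\||y|^af\|_p\qquad(0\le a\le s,\ 1\le p\le\infty).\tag{15}$$

(a) We have $\theta(R)\lesssim R^{-\zeta}$. For $d\ge7$, Cauchy–Schwarz and the second line of (LS) also give $\theta(R)\lesssim R^{3-d/2}$. So $\varepsilon$ obeys the stated bounds, and it remains to bound $\Delta/\mathbb C$.

Let $d\le3$. By (15) with $(a,p)=(2+\zeta,1)$, the contribution of $J$ is $O(\ell|x|^{-1-\zeta})$. By (15) with $(a,p)=(2,p_d)$, the contribution of $h$ is $O(\ell^{1-\zeta}/|x|)$. Both are $O(|x|^{-\zeta})$.

Let $d\ge4$. The contribution of $h$ is $O(|x|^{-1}\sum_{r\le\ell}r^{2-d/2})$. The contribution of $J$ is at most a constant times
$$\sum_{r\le\ell}\min\Big\{|x|^{-\zeta}(r/|x|)^{4-d},\ |x|^{-1}r^{4-\max(3,d/2)}\Big\}.$$
Use the first entry for $d=4$ and the second for $d\ge7$. For $d=5,6$, split the sum at $r/|x|=|x|^{-\zeta/(d-3)}$.

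(b) Here $\theta(R)\lesssim R^{-\zeta}$. By (15) with $p=\infty$, $\Delta\lesssim\ell^2|x|^{-d-\zeta\wedge2}$. Hence
$$\Delta/\mathbb C\lesssim|x|^{-\zeta\wedge2}.\tag{16}$$

(c) Since $\theta(R)\to0$ and $T(2R)\ge2T(R)$, we have $\varepsilon\to0$. Also $\mathbb C^{-1}\sum_{r\le\ell}r^{4-d}\lesssim\phi(x)$, so
$$\frac{\Delta}{\mathbb C}\lesssim\sum_y\phi(x)\Big(1\wedge\frac{|y|}{|x|}\Big)^s\big(|J^{(\mu_x)}(y)|+|h^{(\mu_x)}(y)|\big).$$
The weight in this sum is $O(\phi(y))$ and tends to $0$ for each fixed $y$. The claim follows.

(d) Here $h=\delta_0$. By [LS, Theorem 6.1 and Proposition 6.7], (H) holds and the norms $\||y|^{d-2}J^{(\mu)}\|_1$ and $\||y|^{2d-4}J^{(\mu)}\|_2$ are bounded, uniformly near $z_c$. So $\theta(R)\lesssim R^{4-d}$, and (15) gives
$$\Delta/\mathbb C\lesssim|x|^{2-d}\sum_{r\le\ell}r^{4-d/2}\lesssim\varepsilon_{d-4}.\qquad∎$$

## 5. Percolation

Constants may now depend on the model, but not on $p$. Put $\gamma(y)=\langle y\rangle^{2-d}$ and $\tilde\tau_p=pD*\tau_p$. A subscript $c$ means $p=p_c$. Let
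$$\nabla=\|\tau_c*\tau_c*\tau_c-\delta_0\|_\infty,\qquad\tilde\nabla=\|\tau_c*\tau_c*\tilde\tau_c\|_\infty.$$

### 5.1 Published inputs

We prove Theorem 3 for either choice of $D$, whenever $d>6$ and the following untilted bounds hold.

- **(P1)** $\tau_c\le A_0\gamma$.
- **(P2)** $0\le\hat\tau_p(k)\le A_0|k|^{-2}$ for $p<p_c$.
- **(P3)** $\tilde\nabla(1+2\nabla)<1$.

For spread-out models with $L$ large these are proved in [HS, HHS], and $\nabla,\tilde\nabla\to0$ as $L\to\infty$. For the nearest-neighbour model with $d\ge11$ they come from the computer-assisted work [FH]. There (P1) follows from Theorem 1.4 and (P2) from Theorem 1.1, and (P3) is Hara's condition (7.2), verified in Section 7. Positivity of $\hat\tau_p$ is due to [AN].

We also use the lace expansion and its standard diagrammatic bound ([HS]; [BCHSS, Sections 3 and 4.1]). For $p<p_c$ there are lattice-symmetric functions $\Pi_N\ge0$ such that, whenever $\sum_N\|\Pi_N\|_1<\infty$,
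$$\tau_p=h_p+J_p*\tau_p,\qquad h_p=\delta_0+\sum_{N\ge0}(-1)^N\Pi_N,\qquad J_p=pD*h_p.$$
Drop the subscript $p$. Then $\Pi_0\le\tau^2$, and for $N\ge1$,
$$\Pi_N(x)\le\sum_{z,t}(\mathcal B^{N-1}\Phi)(z,t)\,\tau(t-z)\,\underline{\tau(x-z)\,\tau(x-t)},\tag{17}$$
where
$$\Phi(z,t)=\sum_{w,u}\tau(w)\tau(u)\tau(u-w)\,\underline{\tau(z-w)\,\tilde\tau(t-u)},$$
$$\begin{aligned}(\mathcal Bf)(z',t')={}&\sideset{}{'}\sum_{z,t,w,u}f(z,t)\,\tau(t-z)\tau(u-w)\,\underline{\tau(w-t)\,\tau(u-z)\,\tau(z'-w)\,\tilde\tau(t'-u)}\\&+\sum_{z,t,w,u}f(z,w)\,\tau(t-w)\tau(t-z)\tau(t-u)\,\underline{\tau(u-z)\,\tau(z'-w)\,\tilde\tau(t'-u)}.\end{aligned}$$
The two sums are the BK bounds for the events $F'$ and $F''$ of [BCHSS], whose union is being estimated. These events coincide when $z=t=w=u$. We count that term once: the prime omits it from the first sum.

The underlining only marks certain factors, which we call *rails*. Together with $\tau(w)\tau(u)$ in $\Phi$, they form two paths from $0$ to $x$.

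### 5.2 Half of the tilt on each path

**Lemma 6.** For every $A$ there are $C_A,\nu_A>0$ with the following property. If $p<p_c$, $|\nu|\le\nu_A$ and $\tau_p^{(\nu)}\le A\gamma$, then
$$\sum_N\Pi_N(x)e^{2\nu\cdot x}\le C_A\gamma(x)^2.$$

*Proof.* Since $d>6$, we have $\gamma\in\ell^{3/2}$. For a kernel $E\ge0$ write $|E|_*=\sup_{y'}\|E(y',\cdot)\|_{3/2}$. Let $K\ge1$ be large, assume $|\nu|\le1/K$, and put
$$W(y)=(1+|y|/K)^{2-d}e^{-\nu\cdot y}.$$
Then $\tau\le AW$.

*Moving the weight along a rail.* We have
$$\frac{W(y)\tau(y'-y)}{W(y')}\le\Big(1+\frac{|y'-y|}{K+|y|}\Big)^{d-2}\tau^{(\nu)}(y'-y).$$
Treating $|y'-y|\le\sqrt K$ and $|y'-y|>\sqrt K$ separately gives
$$W(y)\tau(y'-y)\le W(y')\,[\tau_c(y'-y)+E(y',y)],\tag{18}$$
where
$$E(y',y)=CK^{-1/2}\gamma(y'-y)+CA\big[\gamma(y'-y)\mathbf 1_{|y'-y|>\sqrt K}+(K+|y|)^{2-d}\big].$$
Since $\tilde\tau^{(\nu)}\le CA\gamma$, (18) also holds with $\tilde\tau,\tilde\tau_c$ in place of $\tau,\tau_c$. Moreover $|E|_*\to0$ as $K\to\infty$.

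*Two multilinear bounds.* Let $n=\|\tau_c\|_{3/2}$. For nonnegative kernels $E_i$ we claim that
$$\sum_{z,t}E_1(w,t)\,\tau_c(t-z)\,E_2(u,z)\le n|E_1|_*|E_2|_*,\tag{19}$$
$$\sum_{z,t,w,u}\tau_c(t-w)\tau_c(t-z)\tau_c(t-u)\,E_1(u,z)E_2(z',w)E_3(t',u)\le n^3|E_1|_*|E_2|_*|E_3|_*.\tag{20}$$
The first is Young's inequality. For the second, let $V=\tau_c*E_2(z',\cdot)$. Young's inequality gives $\|V\|_3\le n|E_2|_*$ and $\|\tau_c*E_1(u,\cdot)\|_3\le n|E_1|_*$. By Hölder's inequality in $t$, the sum over $z,t,w$, without the factor $E_3$, is at most
$$n|E_1|_*\,\big((\tau_c^{3/2}*V^{3/2})(u)\big)^{2/3}.$$
As a function of $u$, the last factor has $\ell^3$ norm at most $(\|\tau_c^{3/2}\|_1\|V^{3/2}\|_2)^{2/3}=n\|V\|_3$. Hölder's inequality in $u$ proves (20).

*Contraction.* In $\mathcal B(W\otimes W)$, move the two weights along the rails using (18), and bound the other factors by $\tau_c$. Then expand the product. By (19) and (20), the terms containing at least one $E$ total $O(|E|_*)\,W\otimes W$, provided $|E|_*\le1$.

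In the first sum, the term without $E$ has coefficient
$$\sum_{w,u}(\tau_c*\tau_c*\tau_c-\delta_0)(w-u)\,\tau_c(u-w)\tau_c(z'-w)\tilde\tau_c(t'-u)\le\nabla\tilde\nabla.$$
In the second sum it has coefficient $(H*\tau_c*\tau_c*\tilde\tau_c)(z'-t')$, where $H=\tau_c\cdot(\tau_c*\tau_c)$. Since $\|H\|_1\le1+\nabla$, this is at most $(1+\nabla)\tilde\nabla$.

By (P3), we can therefore fix $K=K(A)$ and $\rho<1$ such that $\mathcal B(W\otimes W)\le\rho\,W\otimes W$.

By (18) and (19), $\Phi\le CA^2\,W\otimes W$. The same two bounds handle the last three factors of (17). Hence $\Pi_N\le CA^2\rho^{N-1}W^2$ for $N\ge1$, while $\Pi_0\le A^2W^2$. Finally, $W(x)^2e^{2\nu\cdot x}\le K^{2d-4}\gamma(x)^2$. Take $\nu_A=1/K$. ∎

Taking $\nu=0$ shows that the lace expansion converges for all $p<p_c$. Under the hypotheses of Lemma 6, after enlarging $C_A$,
$$|J_p^{(2\nu)}(y)|+|h_p^{(2\nu)}(y)|\le C_A\langle y\rangle^{4-2d}.\tag{21}$$

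### 5.3 Untilted facts

**Lemma 7.** For $p<p_c$, the set $\Omega_p$ is open and contains $0$. Its diameter tends to $0$ as $p\uparrow p_c$. There is $c_0>0$ such that, for $p$ near $p_c$,
$$\hat h_p(0)\ge c_0,\qquad\hat J_p(0)-\hat J_p(k)\ge c_0|k|^2\quad(k\in[-\pi,\pi]^d).$$

*Proof.* We use the standard facts that $\hat\tau_p(0)<\infty$ for $p<p_c$ and that $\hat\tau_p(0)\to\infty$ as $p\uparrow p_c$.

For a box $B$ centred at $0$, the BK inequality gives $\tau\le\tau\mathbf 1_B+b*\tau$, where $b=\mathbf 1_{B^c}\,(pD*(\tau\mathbf 1_B))$ has finite support. Given $\mu\in\Omega_p$, take $B$ so large that $\|b\|_1<1$ and $\|b^{(\mu)}\|_1<1$. Iteration gives $\tau\le\sum_nb^{*n}*(\tau\mathbf 1_B)$. The bound $\|b^{(\mu')}\|_1<1$ persists for $\mu'$ near $\mu$, so $\Omega_p$ is open.

For $\mu\in\Omega_p$, the Harris inequality gives $\tau^{(\mu)}(x)^n\le\tau^{(\mu)}(nx)\le\chi(\mu)$ for all $n$. So $\tau^{(\mu)}\le1$. By lattice symmetry, $\tau(x)\le e^{-\|\mu\|_\infty\|x\|_\infty}$. Since $\hat\tau_p(0)\to\infty$, the diameter of $\Omega_p$ tends to $0$.

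The lace expansion gives $(1-\hat J)(1+p\hat D\hat\tau)=1$. Both factors are real and continuous, and they are positive at $k=0$, so they are positive everywhere. By (P2), $1-\hat J(k)\ge c|k|^2$. Also $\lambda_p:=1-\hat J(0)\to0$, and $\hat h(0)=\hat\tau(0)/(1+p\hat\tau(0))\ge1/(1+p_c)$.

By (21) with $\nu=0$,
$$\hat J(0)-\hat J(k)=\tfrac12k\cdot\Lambda(0)k+O(|k|^{5/2}).$$
Fix a small $k_0>0$ so that the remainder is at most $\frac c4|k|^2$ for $|k|\le k_0$. Take $p$ so close to $p_c$ that $\lambda_p\le ck_0^2/4$. For $|k|\ge k_0$, the left side is then at least $\frac{3c}4|k|^2$. Taking $|k|=k_0$ shows that $\frac12k\cdot\Lambda(0)k\ge\frac c2|k|^2$ for all $k$. So for $|k|\le k_0$, the left side is at least $\frac c4|k|^2$. ∎

### 5.4 Proof of Theorem 3

For $t\in[0,\frac34]$, let
$$\Gamma(t)=\sup_y\frac{\tau_p(y)e^{t\sigma(y)}}{\gamma(y)}.$$
The convex function $\chi$ is bounded on the compact set $\frac78\overline\Omega\subset\Omega$. So $\tau_pe^{7\sigma/8}$ is bounded for each fixed $p$. Hence $\Gamma$ is finite and continuous, and $\Gamma(0)\le A_0$.

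We will find $A>A_0$ such that, for $p$ close to $p_c$ and all $t\in[0,\frac34]$,
$$\Gamma(t)\le A\ \Longrightarrow\ \Gamma(t)\le A/2.\tag{22}$$

Assume $\Gamma(t)\le A$, with $p$ so close to $p_c$ that $\operatorname{diam}\Omega\le\nu_A$. Then (21) holds for every $\nu\in t\overline\Omega$. For $\mu\in2t\overline\Omega$, the inequality $|e^u-1|\le(1\wedge|u|)(1\vee e^u)$ gives
$$\sum_y\langle y\rangle^2\big(|J^{(\mu)}-J|+|h^{(\mu)}-h|\big)(y)\le 2C_A\sum_y\langle y\rangle^{6-2d}(1\wedge|\mu||y|).$$
The right side tends to $0$ as $p\uparrow p_c$, because $d>6$. Combine this with Lemma 7 and the case $\nu=0$, $A=A_0$ of (21). For $p$ close to $p_c$, depending on $A$, it follows that (1) holds on $2t\overline\Omega$ with a constant $M_0$ that is *independent of $A$*. Moreover $\hat h^{(\mu)}(0)\ge c_0/2$ there.

Let $\nu\in t\overline\Omega$ and $\lambda=1-j(\nu)$. The identity $\chi(\mu)(1-j(\mu))=\hat h^{(\mu)}(0)$ gives $j<1$ on $\Omega\cap2t\overline\Omega$. So $\lambda>0$, and by continuity along the ray, $j(\frac43\nu)\le1$. By convexity of $j$,
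$$\lambda\ge j(\tfrac43\nu)-j(\nu)\ge\tfrac13\eta(\nu)\cdot\nu\ge c|\eta(\nu)|^2,$$
with $c$ depending only on $M_0$.

Thus (3) holds with $v=0$. Also $\lambda u+|x-u\eta(\nu)|^2/u\ge c'|x|^2/u$ for all $u>0$. Hence $\mathbb C_\lambda(x;\eta(\nu),\Lambda(\nu))\le C|x|^{2-d}$, with $C$ independent of $A$.

Apply Proposition 5 with $v=0$, $\alpha=\frac12$, $Q=J^{(\nu)}$ and $g=h^{(\nu)}$. By (21), $\omega(r)\le C_A'/r$. By (15), the last sum in (4) is at most $C_A'|x|^{1-d}$. Therefore
$$\tau_p^{(\nu)}(x)\le\big(A_1+C_A''|x|^{-1/2}\big)\gamma(x)\qquad(x\ne0),$$
with $A_1$ independent of $A$.

Choose $A=2\max(2A_0,A_1+1)$. For $|x|>(C_A'')^2$, the last bound is at most $A\gamma(x)/2$. For the finitely many remaining $x$, we have $\tau_p^{(\nu)}(x)\le2A_0\gamma(x)$ once $\operatorname{diam}\Omega$ is small. Taking the supremum over $\nu\in t\overline\Omega$ proves (22).

By continuity, $\Gamma(\frac34)\le A$. So (H) holds uniformly in $p$, with $\hat h^{(\mu)}(0)\ge c_0/2$. By (21),
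$$|J_p(y)|+|h_p(y)|\le C\langle y\rangle^{4-2d}e^{-3\sigma(y)/2}.$$
Lemma 4(a) gives $\sigma(y)\asymp m|y|$. Hence, for all $\mu\in\overline\Omega$,
$$|J_p^{(\mu)}(y)|+|h_p^{(\mu)}(y)|\le C\langle y\rangle^{4-2d}e^{-cm|y|}.$$
Since $d>6$, this implies (LS) for every $\zeta\in(0,d-6)$.

It also gives $\theta(R)\lesssim R^{6-d}e^{-cmR}$, so
$$\varepsilon(x)\lesssim\frac{1+m|x|}{|x|^2}\sum_{R\le|x|}R^{8-d}e^{-cmR}\lesssim e_d(x).$$
By (16) with $\zeta=d-6$, we also have $\Delta/\mathbb C\lesssim e_d$. Theorem 1 completes the proof. ∎

## 6. Sharpness

Let $J=zD$ with $D$ the nearest-neighbour kernel, $\frac12\le z<1$, and $h=\delta_0$. Then $S$ is the lattice Green function $G_z$. It satisfies (H), (LS) and the hypothesis of Corollary 2(b) for every $\zeta$, uniformly in $z$. Integrating out $k_1$ gives
$$G_z(ne_1)=\frac dz\int_{[-\pi,\pi]^{d-1}}\frac{e^{-nE(q)}}{\sinh E(q)}\frac{dq}{(2\pi)^{d-1}},\qquad\cosh E(q)=\cosh m+u(q),$$
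where $u(q)=\sum_i(1-\cos q_i)$.

**The term $m/|x|$.** Let $d\ge2$ and fix $z$. We have
$$E=m+\frac u{\sinh m}-\frac{u^2\cosh m}{2\sinh^3m}+O(u^3).$$
Laplace's method shows that the first relative correction to $G_z(ne_1)$ is $\frac{d-1}{8n}(\sinh m+(d-3)\coth m)$. The Bessel function in $\mathbb C(ne_1)$ has argument $n\tanh m$, and its first relative correction is $\frac{(d-1)(d-3)}{8n}\coth m$. Subtracting,
$$\mathcal E(ne_1)=\frac{(d-1)\sinh m}{8n}+O_z(n^{-2}).$$
So the term $m/|x|$ cannot be improved, and neither can Corollary 2(a) for $d\ge9$.

**The term $|x|^{-2}$.** Let $d\ge3$. At $m=0$, with $\beta=\frac1{24}(1+\sum_i q_i^4/|q|^4)$,
$$E=|q|-\beta|q|^3+O(|q|^5),\qquad\frac{|q|}{\sinh E}=1+(\beta-\tfrac16)|q|^2+O(|q|^4).$$
The spherical mean of $\beta$ is $\frac{d+4}{24(d+1)}$. Integration in polar coordinates gives the classical correction
$$\lim_{z\uparrow1}\mathcal E(ne_1)=\frac{d(d-1)(d-2)}{24n^2}+O(n^{-4}).$$

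**The term $|x|^{-\zeta}$.** Let $d\ge3$ and $0<\zeta<2$. Keep $J$ as above, and take
$$h=\delta_0+n^{-d-\zeta}\mathbf 1_{3n\le|y|\le4n},$$
so that $S=h*G_z$. When $mn\le1$, the hypotheses of Corollary 2(b) hold uniformly in $n$. For $y$ in the annulus, $G_1(ne_1-y)\le(2^{2-d}+o(1))G_1(ne_1)$ as $n\to\infty$. Hence, for large $n$,
$$\lim_{z\uparrow1}\mathcal E(ne_1)\le-cn^{-\zeta}+O(n^{-2}).$$
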